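\documentclass[twocolumn,prb,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}
\title{Extended Scaling at every order of the high temperature series for the square lattice Ising Ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compact ``extended scaling'' expressions are known numerically to reproduce the susceptibility $\chi$ and the second moment $\mu_2$ of the square lattice Ising ferromagnet at all temperatures above $T_c$. We prove that such an approximation holds for every coefficient of the high temperature series, and so for every derivative with respect to $\beta=1/T$ at every $T>T_c$, with a relative error bounded independently of the order. In particular all the coefficients are positive. For $\chi$ the bound is $2/5$ for an elementary closed form and $1\%$ once the three particle term is included, and each further term divides it by $32$. We also prove the large order law on which series estimates of the exponents rest. It follows that for high derivatives the pure critical power law becomes exact, uniformly from $T_c$ to infinite temperature.
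\end{abstract}

\maketitle

\section{Introduction}

Critical power laws describe the limit $T\to T_c$, and in principle they say nothing about higher temperatures. The ``extended scaling'' proposal \cite{cht} is that they remain accurate up to infinite temperature when written in the variable $\tau=1-\beta/\beta_c$, with prefactors read off from the high temperature series expansions (HTSE). The observables which will concern us are the reduced susceptibility and the second moment of the spin correlation function $G$,
\begin{equation}
\chi=\sum_{\bf r}G({\bf r}),\qquad \mu_2=\sum_{\bf r}|{\bf r}|^2G({\bf r}).
\end{equation}
In dimension $d$ they fix the second moment correlation length through $\xi^2=\mu_2/(2d\chi)$.

Campbell and Butera \cite{cb} pointed out that extended scaling is exact in the high dimension limit. On the square lattice they compared it with Pad\'e approximants. They found agreement to $1\%$ with one correction term and to $0.1\%$ with two, and no cross-over to mean field behavior. Numerical studies in other dimensions followed \cite{berche,cl}.

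The square lattice has also been studied intensively by other means. The closed form of Syozi and Naya \cite{syozi} is the first term of an exact multiparticle expansion \cite{wmtb,pt,yamada,nickel}, and very long series have yielded the corrections to scaling with great precision \cite{ongp,long,chan}. These results concern the values of the functions, or finitely many of their coefficients. The link between the critical behavior and the coefficients of large order, in use since Domb and Sykes \cite{ds}, requires control at complex temperatures. The usual transfer theorems \cite{fo} do not supply it, because the singularities found by Nickel \cite{nickel} accumulate at the critical point. Tracy and Widom \cite{tw} proved smoothness away from these singularities for a fixed even number of particles, but gave no bound on the sum. To our knowledge neither the large order law nor the positivity of all the coefficients has been proved.

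Here we prove both, as part of a form of extended scaling which holds order by order. The results are stated in Sec.~III and derived in Secs.~IV to VI. The new ingredient is a bound on the whole multiparticle expansion on the circle which carries Nickel's singularities. No series data are used in the proofs.

\section{High dimension Ising model}

The mean field limit shows what should be asked for. There \cite{cb}
\begin{equation}
\chi=\tau^{-1},\qquad \mu_2=(\beta/\beta_c)\tau^{-2},
\end{equation}
so the scaling forms give each HTSE coefficient correctly, and they can be differentiated any number of times.

An approximation which is only known to be accurate at real temperatures need have neither property. For instance, adding $\epsilon(1+\beta/\beta_c)^{-2}$ to $\chi$ changes its value by at most $\epsilon$, but makes the high order coefficients alternate in sign.

We will therefore use a stronger comparison. Let $[z^k]P$ denote the coefficient of $z^k$ in a series $P$, and write
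\begin{equation}
P\ll Q\quad\text{if}\quad |[z^k]P|\le [z^k]Q\ \text{ for all }k .
\end{equation}
This relation implies $|P|\le Q$ for $z\ge0$. It is preserved by differentiation, and by substituting for $z$ a series with non-negative coefficients and no constant term. Once established in the variable $s=\sinh2\beta$ it therefore holds in $\beta$. It also holds in $v=\tanh\beta$, as $s=2v/(1-v^2)$.

\section{Square lattice Ising model}

The range $T>T_c$ is $0\le s<1$. For a site $(M,N)\neq(0,0)$ with $M\ge N\ge0$ the multiparticle expansion \cite{wmtb,pt,yamada,nickel}, in the form given in Ref.~\onlinecite{holo}, is
\begin{equation}
G(M,N)=s^{-1}(1-s^4)^{1/4}\sum_{n\ \rm odd}F_n(M,N),
\label{ff}
\end{equation}
\begin{equation}
F_n=\frac1{n!}\int\prod_{j=1}^n\frac{x_j\,d\omega_j}{\pi(1-x_j^2)}\,x_j^Mz_j^N\prod_{j<k}h_{jk}^2 .
\label{Fn}
\end{equation}
Here $z=e^{i\omega}$ with $|\omega|\le\pi$, $x$ is the root with $|x|<1$ of
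\begin{equation}
x+1/x+z+1/z=2(s+1/s),
\label{curve}
\end{equation}
and $h_{jk}^2=4x_jx_k\sin^2[(\omega_j-\omega_k)/2]/(1-x_jx_k)^2$. We extend $F_n$ to the other sites by lattice symmetry.

The term $F_1$ is the Fourier coefficient of $(s+1/s-\cos\omega-\cos\omega')^{-1}$. Summing it over all sites, including the origin, gives the Syozi--Naya form and its second moment,
\begin{equation}
\chi^{(1)}=\frac{(1-s^4)^{1/4}}{(1-s)^2},\qquad
\mu_2^{(1)}=\frac{2s(1-s^4)^{1/4}}{(1-s)^4}.
\label{closed}
\end{equation}
These are extended scaling expressions with no adjustable parameter. The corresponding length is $(s/2)^{1/2}/(1-s)$, in which $s/2$ plays the role of $\beta$.

Our first result is that, as series in $s$, in $v$ or in $\beta$,
\begin{equation}
\chi-\chi^{(1)}\ll\tfrac25\chi^{(1)},\qquad
\mu_2-\mu_2^{(1)}\ll\tfrac25\mu_2^{(1)} .
\label{main}
\end{equation}
The closed forms have positive coefficients, as is seen from Eq.~(\ref{factor}) below. Hence {\it every HTSE coefficient of $\chi$, and every one of $\mu_2$ beyond the constant term, is strictly positive} in all three variables.

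The accuracy can be increased at will. Let $\chi_l$ and $\mu_{2,l}$ be obtained by keeping $G(0,0)=1$ at the origin and the terms $n\le2l+1$ of Eq.~(\ref{ff}) at all other sites. Then for $l\ge1$
\begin{equation}
\begin{split}
\chi-\chi_l&\ll 0.01\times32^{1-l}\,\chi^{(1)},\\
\mu_2-\mu_{2,l}&\ll 0.0005\times32^{1-l}\,\mu_2^{(1)} .
\end{split}
\label{hier}
\end{equation}
By Sec.~II the same constants apply to all derivatives. For example
$|\partial_\beta^k(\chi-\chi_1)|\le0.01\,\partial_\beta^k\chi^{(1)}$
for every $k\ge0$ and every $T>T_c$.

Our second result identifies the limit of large order. At real temperatures it is known \cite{wmtb,pt,tm} that
\begin{equation}
\chi\sim C_\chi\tau^{-7/4},\qquad\mu_2\sim C_\mu\tau^{-15/4}\qquad(\tau\to0^+),
\label{real}
\end{equation}
where $\sim$ means that the ratio tends to $1$, and $C_\chi=0.962581\cdots$. We will show that as $k\to\infty$
\begin{equation}
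[\beta^k]\chi\sim\frac{C_\chi\,k^{3/4}}{\Gamma(7/4)\,\beta_c^{k}},\qquad
[\beta^k]\mu_2\sim\frac{C_\mu\,k^{11/4}}{\Gamma(15/4)\,\beta_c^{k}} .
\label{asym}
\end{equation}
The same holds for the series in $v$, with $\beta_c^k$ replaced by $(\sqrt2-1)^k$ and the amplitudes multiplied by $(2\beta_c)^{7/4}$ and $(2\beta_c)^{15/4}$ respectively.

Two remarks can be made. First, the $k$th derivative involves only coefficients of order $k$ and above, so Eq.~(\ref{asym}) gives
\begin{equation}
\lim_{k\to\infty}\ \sup_{0\le\beta<\beta_c}
\left|\frac{\partial_\beta^k\chi}{\partial_\beta^k(C_\chi\tau^{-7/4})}-1\right|=0,
\label{uniform}
\end{equation}
and similarly for $\mu_2$. For high derivatives the square lattice thus has the ideal behavior which Ref.~\onlinecite{cb} found in the mean field limit. A single power law, with the two dimensional exponent, covers the entire temperature range.

Secondly, the constant $2/5$ comes from crude estimates and we do not claim that it is close to optimal. With the known amplitudes, Eq.~(\ref{asym}) shows that the ratio of the coefficients of $\chi$ and $\chi^{(1)}$, in $\beta$ or $v$, tends to $1.0008\cdots$. The closed form is therefore accurate to $0.1\%$ at all sufficiently high orders.

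\section{Complex temperatures}

For $|s|<1$ the root $x$ is analytic in $s$, with $x=s/2+O(s^2)$ and $1-|x|\ge{\rm const}\,(1-|s|)^2$. So $F_n$ is analytic in the disc, is bounded by a power of $1/(1-|s|)$, and is $O(s^{n^2+nM})$ at $s=0$. The shift $\omega\to\omega+\pi$ shows that $F_n/s$ is even or odd in $s$ according as $M+N$ is even or odd.

In this section we bound $F_n$ on the unit circle. By symmetry it is enough to take $s=e^{i\alpha}$ with $0<\alpha<\pi/2$.

\subsection{The integration path}

For $s^4\ne0,1$ the curve (\ref{curve}) is a torus, with a flat coordinate $u$ defined by $i\,du=2x\,d\omega/(1-x^2)$. We take two facts from the standard elliptic parametrization (Ref.~\onlinecite{yamada}; Sec.~3.1 of Ref.~\onlinecite{ongp}). For real $s$ the path in Eq.~(\ref{Fn}) is a closed straight line. Further, $h_{jk}^2=H(u_j-u_k)$ for an elliptic function $H$ of order two. It has a double zero, $H\simeq-u^2/4$, and a double pole at the half period which sends $(x,z)$ to $(1/x,1/z)$.

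The factor $x^Mz^N$ can have poles only at the two points with $x=\infty$. For real $s$ we may therefore slide the line, within the annulus $|x|<1$, until it passes through $x=z=0$. These three points lie on one orbit of the translation $(x,z)\to(z,1/x)$, which has order four. Measured in a basis of periods, the line and all the poles consequently stay fixed as $s$ varies. The integral along this line continues $F_n$ analytically along any path avoiding $s^4=0,1$, and in particular across the unit circle.

At $s=e^{i\alpha}$ put $\kappa=\sin\alpha$, $\kappa'=\cos\alpha$, $K=K(\kappa)$ and $K'=K(\kappa')$. Jacobi functions \cite{dlmf} have modulus $\kappa$ unless another is shown. With $y(u)=\dn u+i\kappa\sn u$ the curve is parametrized by
\begin{equation}
x=y(u)\,y(K-u),\qquad z=y(u)/y(K-u),
\end{equation}
since $\dn u\,\dn(K-u)=\kappa'$. The periods are $4K$ and $2K+2iK'$, and $y'=i\kappa y\cn u$ shows that $u$ is normalized as above. Comparing zeros and poles, $H=-(1-\cn u)/(1+\cn u)$, and $y(u)^2$ is a constant multiple of $H(u-iK')$. For $u=a+ib$ the addition formulas then give
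\begin{equation}
|H(u)|=\frac{1-\cn a\,\cn(b,\kappa')}{1+\cn a\,\cn(b,\kappa')} .
\label{absH}
\end{equation}
As $|y|=1$ on the real axis, it follows that $|x^Mz^N|=e^{-\phi}$ with
\begin{equation}
\phi=A\artanh(\sigma c_1)-B\artanh(\sigma c_2).
\label{phi}
\end{equation}
Here $A=M+N$, $B=M-N$, and
\begin{gather*}
c_1=\cn a,\qquad c_2=\cn(K-a)=\kappa'\sd a,\\
\sigma=\cn(K'-b,\kappa')=\kappa\sd(b,\kappa').
\end{gather*}

We must identify the period along which the line runs. As $s\to e^{i\alpha}$ from inside, the original path tends to a path with three pieces. One is the real segment $[-K/2,3K/2]$, on which $|x|=|z|=1$ and ${\rm Im}\,x\ge0$. The others go vertically from its ends to $-K/2+iK'$ and to $3K/2-iK'$, and on them $|z|=1$ and $|x|<1$. The period is thus $2K-2iK'$, and our line joins $iK'$ to $2K-iK'$.

In the strip $|b|\le K'$ the poles of $x^Mz^N$ lie on the edges. Those on $b=K'$ are at $a=K$ and $a=-2K$ modulo $4K$. The line can therefore be translated so as to cross the real axis at any $a_0\in[0,K]$. We choose the saddle point, where $Ac_1=Bc_2$.

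Let $\kappa_-\le\kappa_+$ be $\kappa,\kappa'$ in increasing order, and put $K_\pm=K(\kappa_\pm)$. Then
\[
\pi/2\le K_-\le K_0\le K_+,\qquad K_0=K(2^{-1/2})=1.85407\cdots
\]
We replace the line by a polygon symmetric about $a_0$. Its upper half is $u=a_0-\delta+ib$, where $(\delta,b)$ follows three straight sides through
\begin{equation}
(0,0),\ \ (\tfrac{K_-}2,\tfrac{K_-}2),\ \ (K-\tfrac{K_-}2,K'-\tfrac{K_-}2),\ \ (K,K').
\end{equation}
On the paths which interpolate linearly between line and polygon, $a$ and $b$ are strictly monotone. The differences $u_j-u_k$ then avoid the poles $\pm2K$, $\pm2iK'$ of $H$. On the polygon itself $H$ is bounded, as shown next, so the integral is unchanged.

We label points of the polygon by the arc length $\ell\in[-L,L]$ from $a_0$, where $L=K_++(\sqrt2-1)K_-$. Of the two coordinates $\delta$ and $b$, the one with range $K_-$ will be called $p$ and the other $q$.

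\subsection{The pair factor}

We claim that on the polygon
\begin{equation}
|h_{jk}^2|\le f(|\ell_j-\ell_k|),\qquad f(D)=\min(1,D^2/\ell_0^2),
\label{pair}
\end{equation}
with $\ell_0=1.85$.

The polygon, continued periodically, is monotone and is invariant under translation by $K-iK'$. Going the shorter way round, any two of its points therefore differ by at most $K$ in $a$ and $K'$ in $b$. Eq.~(\ref{absH}) gives $|H|\le1$.

Now take an arc of length $D\le\ell_0$, with coordinate increments $p$ and $q$. These satisfy $p\le q$ and $p^2+q^2\le D^2$. For modulus $k$ the function $W=[(1-\cn)/(1+\cn)]^{1/2}$ obeys
\[
4W'^2=1+2(1-2k^2)W^2+W^4 .
\]
Hence $W(p,\kappa_-)\le\tan(p/2)$. Also $W(q,\kappa_+)\le W(q,2^{-1/2})\le q/K_0$, the last step by convexity.

Put $P=\tan^2(p/2)$, $Q=q^2/\ell_0^2$ and $Y=p^2/\ell_0^2\le Q$. The inequality $\cot^2(p/2)\ge4/p^2-2/3$, together with $0.168/Y+2Y>2/3$, gives $1/P\ge1/Y-2Y$. From Eq.~(\ref{absH}),
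\[
|H|\le\frac{P+Q}{1+PQ}=Q+\frac{1-Q^2}{1/P+Q}\le Q+\frac{1-Y^2}{1/Y-Y}.
\]
The right hand side is $Q+Y\le D^2/\ell_0^2$, which proves Eq.~(\ref{pair}).

\subsection{The single particle factor}

Let $r=(A^2+B^2)^{1/2}$. We claim that on the polygon, for all $\alpha$ and all $A,B\ge0$,
\begin{equation}
\phi\ge\kappa\kappa'r\,\psi(\ell),\qquad
\psi(\ell)=0.7\min(1,|\ell|)\sinh\frac{|\ell|}2 .
\label{single}
\end{equation}
The symmetry $u\to K-u$, $A\leftrightarrow B$ lets us restrict to the upper half. There are three steps.

{\it Linear part.} Let $\Delta=Ac_1-Bc_2$, $S_0=\sn^2a_0$ and $S=\sn^2a$, and put $E=\dn^2a_0-\kappa^2S_0(1-S_0)$. The saddle condition and the formula for $\sn(a_0-a)$ give
\begin{equation}
\Delta=r\kappa'\sn\delta\ \frac{1-\kappa^2S_0S}{E^{1/2}\dn a}.
\end{equation}
Since $\dn\delta\ge\dn(a_0-a)\dn(a_0+a)$, the addition formula for $\dn$ shows that $(1-\kappa^2S_0S)^2\dn\delta$ is at least
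\[
\dn^2a_0\,\dn^2a-\kappa^4S_0S(1-S_0)(1-S).
\]
This in turn is at least $E\dn^2a$, because $\kappa^2S(1-S)\le\dn^2a$. With the notation $Z=\sn/\dn^{1/2}$ we obtain
\begin{equation}
\Delta\ge r\kappa'Z(\delta,\kappa),\qquad\sigma\ge\kappa Z(b,\kappa').
\label{lin}
\end{equation}
If $a\ge0$ then $(1-\kappa^2S_0S)\dn\delta\ge\dn a_0\dn a$, and the first bound improves to $\Delta\ge r\kappa'\sd\delta$.

{\it Non-linear part.} If $a\le K/2$ then $c_1\ge\max(c_2,0)$. Convexity of $\artanh$ on $[0,1)$ gives $\phi\ge\sigma\Delta$. This case includes the whole third side.

If $a>K/2$ then $\delta<K/2$, so that $\sigma\le b\le\delta$ and $b\le K'/2$. Thus $\sigma^2\le\kappa/(1+\kappa)\le1/2$, and $\artanh(\sigma c_2)\le\sigma c_2(1+\sigma^2/2)$. The logarithmic derivative of $c_2/c_1$ is $2/\sn2a\ge2$, so $Bc_2\le e^{-2\delta}Ac_1$. Hence
\begin{equation}
\phi\ge\sigma\Delta\Big[1-\frac{\sigma^2}{2(e^{2\delta}-1)}\Big].
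\end{equation}
The bracket exceeds $0.9$, because $e^{2\delta}-1\ge5.2\,\delta^2$.

On the second side this case occurs only if $\kappa^2>1/2$, and there $\delta\ge\pi/4$. The bracket then exceeds $0.934$, and the improved form of Eq.~(\ref{lin}) supplies a further factor
\[
(\dn\delta)^{-1/2}\ge[1-\tfrac12\tanh^2(\pi/4)]^{-1/4}>1.062 .
\]
Altogether
\begin{equation}
\phi\ge\theta\,\kappa\kappa'r\,Z(p,\kappa_-)Z(q,\kappa_+),
\label{theta}
\end{equation}
with $\theta=0.9$, $0.99$ and $1$ on the three sides.

{\it Removal of the modulus.} For any modulus $Z'=\cn(1+\dn^2)/(2\dn^{3/2})$, so $Z'^2\ge1-Z^2$ and $Z\ge\sin$ on $[0,\pi/2]$. On the first side $\ell\le1.312$, and it suffices that $0.9\sin^2(\ell/\sqrt2)\ge\psi(\ell)$. At $\ell=1$ this reads $0.379\cdots>0.364\cdots$. For $\ell<1$ the ratio of left to right is decreasing in $\ell$. For $\ell>1$ the slopes are respectively above $0.6$ and below $0.43$. So the inequality holds throughout.

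For the other two sides we need
\begin{equation}
\kappa\kappa'e^L<8.05 .
\label{length}
\end{equation}
Put $m=\kappa_-^2\le1/2$. One has $K_+\le(1+m/4)\ln(4/\kappa_-)$ (Ref.~\onlinecite{dlmf}, Sec.~19.9). Also $K_-\le\pi/2+0.5666\,m$ by convexity, and $\ln\kappa_+\le-m/2-m^2/4$. Using $-m\ln m\le1/4+(\ln4-1)m$ we find
\[
L+\ln(\kappa\kappa')\le2.0682+0.1296\,m-m^2/4\le2.085,
\]
which gives Eq.~(\ref{length}).

The standard inequalities $\sn\ge\tanh$ and $\dn\ge\sech$, with $\dn(q,\kappa_+)=\kappa_-/\dn(K_+-q,\kappa_+)$ and $\ell\le\sqrt2q$, now yield
\begin{equation}
Z(p,\kappa_-)Z(q,\kappa_+)\ge2V\varpi(q)\sinh(\ell/2),
\end{equation}
where
\[
V=\frac{Z(p,\kappa_-)\,e^{-\ell/2}}{[\kappa_-\cosh(K_+-q)]^{1/2}},\qquad
\varpi(q)=\frac{\tanh q}{1-e^{-\sqrt2q}} .
\]
For $q\le1$ the function $\varpi$ increases, as $\sinh2q<\sqrt2(e^{\sqrt2q}-1)$ there. For $q\ge1$ it exceeds $1$, as $\cosh q>e^{(\sqrt2-1)q}$. So $\varpi>0.977$ on the second side, where $q\ge\pi/4$, and $\varpi>0.998$ on the third, where $q\ge K_0/2$.

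At the last vertex $V=(\kappa\kappa'e^L)^{-1/2}>0.352$. At the preceding vertex $V^2$ is larger by the factor
\[
\frac{\kappa_+^{1/2}}{1+\kappa_+}\,\frac{e^{K_-/\sqrt2}}{\cosh(K_-/2)}\ge0.492\times2.292,
\]
so there $V>0.373$. Along the second side $V$ decreases. Along the third it is log-concave, since $Z^2=\sn\,\sd$ is log-concave, and so its minimum is at an end. Thus $2\theta V\varpi>0.72$ on the second side and $2\theta V\varpi>0.702$ on the third. This proves Eq.~(\ref{single}).

\section{Multiparticle corrections}

For $n\ge3$ we order the points, $\ell_1<\cdots<\ell_n$, which cancels the $n!$. We keep the pair factors of consecutive points and of the pair $(1,n)$, and the single particle factors of the two outer points. All other factors are at most $1$ in modulus. Put $D=\ell_n-\ell_1$, $X=(\ell_1+\ell_n)/2$ and $\Psi=\psi(\ell_1)+\psi(\ell_n)$. Then
\begin{equation}
|F_n|\le\int_0^\infty\!\!dD\,\frac{f(D)f^{*(n-1)}(D)}{(2\pi)^n}\int_{-\infty}^\infty\!\!dX\,e^{-\kappa\kappa'r\Psi},
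\label{chain}
\end{equation}
where $*$ denotes convolution on the half line.

The sum over sites can now be done. On the even sublattice $A$ and $B$ run over all pairs of even integers, and on the odd sublattice over all pairs of odd integers. On each sublattice, omitting the origin,
\begin{equation}
\sum e^{-cr}\le\frac{\pi}{2c^2},\qquad
\sum(M^2+N^2)e^{-cr}\le\frac{16\pi}{e^2c^4}.
\label{latt}
\end{equation}
The first bound is one quarter of the integral over the plane. As $e^{-cr}$ is a positive mixture of Gaussians $e^{-\lambda r^2}$, it is enough to check it for these. On the odd sublattice it follows from Poisson summation. On the even sublattice Jacobi's two squares identity gives $2\sum_{j\ge1}\sech4\lambda j\le\pi/(4\lambda)$. The second bound follows from the first, using $M^2+N^2=r^2/2$ and $r^2e^{-cr/2}\le16/(ec)^2$.

We are left with the pure numbers
\begin{equation}
J_{m,n}=\iint f\,f^{*(n-1)}\,\Psi^{-m}\,dD\,dX,\qquad m=2,4 .
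\end{equation}
We split the integral into two regions.

Where $|\ell_1|,|\ell_n|\le1$ one has $D\le2$, $\Psi\ge0.7(X^2+D^2/4)$ and $f^{*2}\le D^5/(30\ell_0^4)$. The $X$ integrals are at most $4\pi/(0.7^2D^3)$ and $40\pi/(0.7^4D^7)$. This region contributes at most $0.137$ to $J_{2,3}$ and $0.871$ to $J_{4,3}$. As convolution powers of $f$ are increasing, each step $n\to n+2$ multiplies these bounds by at most $\int_0^2f^{*2}<0.031$.

Elsewhere put $w=1-1/[4\max(1,D)]$. Then
\begin{equation}
\Psi\ge1.4\,w\sinh(D/4)\cosh(X/2).
\end{equation}
To see this, let $e_1\le e_2$ be the two numbers $|\ell_1|,|\ell_n|$. The sum $\sinh(e_1/2)+\sinh(e_2/2)$ is at least $2\sinh(D/4)\cosh(X/2)$. If $e_1<1$, the factor $\min(1,e_1)$ in $\psi$ removes at most a fraction $e_1(1-e_1)/(e_1+e_2)\le1-w$ of this sum.

The product $fw^{-m}$ increases up to $D=\ell_0$ and then decreases, and
\begin{equation}
fw^{-4}\le1.788,\qquad fw^{-2}\le1.1+0.6\,e^{-D/2}.
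\end{equation}
The second inequality holds at $D=\ell_0$, and so below it. Above $\ell_0$ the function $(w^{-2}-1.1)e^{D/2}$ decreases, because $1-\epsilon-16\epsilon^2<1.1(1-3\epsilon)$ with $\epsilon=1/(4D)$.

The integrals of $\sech^m(X/2)$ are $4$ and $8/3$. Expanding $\sinh^{-m}(D/4)$ in powers of $e^{-D/2}$, we find that the second region contributes at most
\begin{equation}
\frac4{0.49}\sum_{j\ge1}(1.7j-0.6)f_j^{\,n-1},\quad
19.86\sum_{j\ge2}\binom{j+1}3f_j^{\,n-1}
\label{sums}
\end{equation}
to $J_{2,n}$ and $J_{4,n}$ respectively. Here
\[
f_j=\int_0^\infty\! fe^{-jD/2}dD=\frac{16}{\ell_0^2j^3}\Big[1-\Big(1+\frac{j\ell_0}2\Big)e^{-j\ell_0/2}\Big].
\]
The first four $f_j$ are below $1.1065$, $0.3225$, $0.1324$ and $0.0646$, and all are below $4.675/j^3$. The two sums in Eq.~(\ref{sums}) are then below $1.765$ and $0.305$ for $n=3$, and below $1.681$ and $0.0124$ for $n=5$. Adding the two regions,
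\begin{equation}
\begin{aligned}
J_{2,3}&\le14.55,&\qquad J_{2,5}&\le13.73,\\
J_{4,3}&\le6.93,& J_{4,5}&\le0.28 .
\end{aligned}
\end{equation}
Each further step $n\to n+2$ multiplies the bounds on $(2\pi)^{-n}J_{m,n}$ by at most $[f_1/(2\pi)]^2<1/32$.

On the circle $|1-s^4|=4\kappa\kappa'$. Summing over odd $n\ge2l+3$, and over either sublattice without the origin, we arrive at
\begin{equation}
\begin{split}
\sum|F_n|&\le\rho_2\,|s|^{12}\,|1-s^4|^{-2},\\
\sum(M^2+N^2)|F_n|&\le\rho_4\,|s|^{12}\,|1-s^4|^{-4}.
\end{split}
\label{disc}
\end{equation}
The constants are $8\pi\sum_n(2\pi)^{-n}J_{2,n}$ and $4096\pi e^{-2}\sum_n(2\pi)^{-n}J_{4,n}$, so we can take
\begin{equation}
(\rho_2,\rho_4)=\begin{cases}(1.52,\ 49),&l=0,\\ 32^{1-l}(0.037,\ 0.052),&l\ge1.\end{cases}
\label{rho}
\end{equation}

Eq.~(\ref{disc}) extends to the whole disc. Let $\Phi$ be any finite sum of the terms $s^{-12}(1-s^4)^2F_n/\rho_2$, each multiplied by a constant phase. It is analytic in the disc, as $n^2+nM\ge12$. It is continuous and bounded by $1$ on the circle away from the four points $s_0^4=1$. The function $\max(\ln|\Phi|,0)$, continued by zero outside the disc, is therefore subharmonic away from these points.

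Averaging over a disc of radius $|s-s_0|/2$ about $s$, and using the power bound on $F_n$, shows that this function grows at most logarithmically at $s_0$. By the Phragm\'en--Lindel\"of principle it vanishes. As the phases are arbitrary, the first line of Eq.~(\ref{disc}) follows for $|s|<1$. The second is obtained in the same way. In particular the sums define analytic functions in the disc.

\section{Series coefficients}

Put $t=s^4$. By Eqs.~(\ref{ff}) and (\ref{disc}),
\begin{equation}
\chi-\chi_l=s^{11}(1-t)^{-7/4}\sum_{m=0}^3s^mR_m(t)
\label{rem}
\end{equation}
with $R_m$ analytic in the disc. The even and odd parts of the sum come from different sublattices, so each is bounded by $\rho_2$. Combining their values at $s$ and $is$, and using the maximum principle, gives $|R_m|\le\rho_2$.

We extract coefficients by Landau's method \cite{landau}. If $|R|\le\rho$ in the disc, then
\begin{equation}
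\big|[t^j](1-t)^{-2\nu}R\big|\le\rho\sum_{k=0}^j\Big[\frac{(\nu)_k}{k!}\Big]^2,
\label{landau}
\end{equation}
where $(\nu)_k=\Gamma(\nu+k)/\Gamma(\nu)$. Indeed, in Cauchy's integral each factor $(1-t)^{-\nu}$ may be replaced by its Taylor polynomial of degree $j$, and Parseval's identity applies.

The ratio of $[(7/8)_k/k!]^2$ to $(3/4)_k/k!$ increases to $\Gamma(3/4)/\Gamma(7/8)^2<1.04$. The coefficient of $s^{11+m+4j}$ in Eq.~(\ref{rem}) is thus at most $1.04\rho_2\,g_j$ in modulus, where
\[
g_j=\frac{(7/4)_j}{j!}=\sum_{k=0}^j\frac{(3/4)_k}{k!}.
\]
For $\mu_2-\mu_{2,l}$ the exponent in Eq.~(\ref{rem}) is $-15/4$. We use Eq.~(\ref{landau}) with $\nu=1$ and then multiply by $(1-t)^{-7/4}$, which has positive coefficients. The bound is $\rho_4\,g_j'$ with $g_j'=(15/4)_j/j!$.

These are to be compared with
\begin{equation}
\begin{split}
\chi^{(1)}&=(1+s+s^2+s^3)^2(1-t)^{-7/4},\\
\mu_2^{(1)}&=2s(1+s+s^2+s^3)^4(1-t)^{-15/4}.
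\end{split}
\label{factor}
\end{equation}
Both polynomials have degree at most $13$. In each residue class modulo $4$ their coefficients add up to $4$ and $128$ respectively. As $g_j$ and $g_j'$ increase, the coefficients of $s^{11+m+4j}$ in Eq.~(\ref{factor}) are at least $4g_j$ and $128g_j'$. The relative errors are therefore at most $0.26\rho_2$ and $\rho_4/128$. With Eq.~(\ref{rho}) this proves Eq.~(\ref{hier}). It also proves the second half of Eq.~(\ref{main}), since $\mu_{2,0}=\mu_2^{(1)}$.

For the first half we must allow for the origin. There \cite{holo} $F_1/s=\sum_j[(1/2)_j/j!]^2t^j$, and
\[
\chi_0-\chi^{(1)}=1-(1-t)^{1/4}F_1(0,0)/s=O(t^2).
\]
The coefficients of $F_1(0,0)/s$ lie between $0$ and those of $(1-t)^{-1/4}$, and $1-(1-t)^{1/4}$ has non-negative coefficients. For $j\ge2$ the coefficient of $t^j$ in $\chi_0-\chi^{(1)}$ is then a difference of two numbers between $0$ and $(1/4)_j/j!\le g_{j-1}-g_{j-2}$. Hence, with $g_{-1}=0$,
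\[
\big|[s^{4j}](\chi-\chi^{(1)})\big|\le1.6g_{j-3}+g_{j-1}-g_{j-2}\le1.6g_{j-1}.
\]
Since $[s^{4j}]\chi^{(1)}=g_j+3g_{j-1}$, Eq.~(\ref{main}) is proved.

We turn to the large order law. Let $\zeta=\beta/\beta_c$, or $\zeta=v/v_c$. Then $s$ is an odd series in $\zeta$ with positive coefficients adding up to $1$. On $|\zeta|\le1$ it reaches the unit circle only at $\zeta=\pm1$. By Eqs.~(\ref{closed}) and (\ref{rem}), and because $F_1(0,0)$ grows only logarithmically, $(1-\zeta^2)^{7/4}\chi$ and $(1-\zeta^2)^{15/4}\mu_2$ are bounded in $|\zeta|<1$.

The antiferromagnetic point $\zeta=-1$ is the weaker singularity. For $0<s<1$ the function $G(M,N)$ decreases with $|N|$ \cite{mms}, so $|\sum_N(-1)^NG(M,N)|\le G(M,0)$. By Eq.~(\ref{Fn}), $G(M,0)\le x_0^{|M|-1}$, where $x_0$ is the value of $x$ at $\omega=0$ and $1-x_0$ is of order $\tau$. Consequently
\begin{equation}
\begin{split}
|\chi(-s)|&\le\sum_MG(M,0)=O(\tau^{-1}),\\
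|\mu_2(-s)|&\le2\sum_MM^2G(M,0)=O(\tau^{-3}).
\end{split}
\label{af}
\end{equation}

Let $C$ be the amplitude of $\chi$ in the variable $1-\zeta$. It is $C_\chi$ for $\beta$, and $(2\beta_c)^{7/4}C_\chi$ for $v$ since $1-v/v_c\sim2\beta_c\tau$. The function
\begin{equation}
\Omega(\zeta)=(1-\zeta^2)^{7/4}\big[\chi-C(1-\zeta)^{-7/4}\big]
\end{equation}
is analytic and bounded in the disc. By Eqs.~(\ref{real}) and (\ref{af}) it tends to zero along the radii ending at $\pm1$. By Lindel\"of's theorem it then tends to zero on any non-tangential approach to these points.

We apply Cauchy's formula to $(1-\zeta^2)^{-7/4}\Omega$ on the circle $\zeta=\pm(1-1/k)e^{i\vartheta/k}$, $|\vartheta|\le k\pi/2$. Its $k$th coefficient is bounded by a constant times
\[
k^{3/4}\sum_\pm\int|\Omega(\zeta)|\,(1+|\vartheta|)^{-7/4}d\vartheta .
\]
At fixed $\vartheta$ the approach is non-tangential, so the integrals tend to zero by dominated convergence. The coefficients of $\chi$ thus differ from those of $C(1-\zeta)^{-7/4}$ by $o(k^{3/4})$. The same argument with exponent $15/4$ applies to $\mu_2$. This proves Eq.~(\ref{asym}), and with it Eq.~(\ref{uniform}).

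\section{Conclusion}

Extended scaling was motivated by the structure of the HTSE, but in Ref.~\onlinecite{cb} it could be tested only on the summed series and their first derivatives. For the square lattice we have shown that it holds for the individual terms. Each coefficient of $\chi$ and $\mu_2$ lies within a fixed fraction of the corresponding coefficient of an elementary expression, and is therefore positive. The multiparticle corrections reduce this fraction geometrically, at a rate independent of the order. The same bounds hold for all $\beta$ derivatives at all temperatures above $T_c$.

At large order the coefficients are those of the pure critical power law, although complex singularities accumulate at $T_c$. High derivatives therefore follow this law over the entire paramagnetic range, which gives a precise sense to the absence of a cross-over. The argument does not give the best constant in Eq.~(\ref{main}) or a rate of convergence in Eq.~(\ref{asym}). As it rests on the exact solution, it is also confined to two dimensions.

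\end{document}
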